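\documentclass[a4paper,10pt]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{The optimal exponent for limits of Mahler measures in multiple variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a Laurent polynomial in any number of variables, with $k\ge 3$ non-zero coefficients. We prove that the Mahler measures of its monomial substitutions $P_A$ converge to that of $P$ with an error $O(\rho(A)^{-k/(k-1)})$, and that this order is attained for every $k$. The exponent obtained by Brunault, Guilloux, Mehrabdollahei and Pengo was $1/(k-1)$, up to logarithms. Our bound follows from an estimate in terms of how closely the zero set of $P$ can follow a hyperplane, for which we also prove a converse.
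\end{abstract}

\section{Introduction}

The Mahler measure of a non-zero Laurent polynomial $P\in\C[z_1^{\pm1},\dots,z_n^{\pm1}]$ is
\[
m(P):=\int_{[0,1]^n}\log|P(e^{2\pi ix_1},\dots,e^{2\pi ix_n})|\,dx .
\]
Boyd \cite{Boyd} connected these numbers with Lehmer's problem by showing that they are limits of Mahler measures in one variable. To describe such limits, attach to a matrix $A=(a_{i,j})\in\Z^{m\times n}$ the polynomial and the quantity
\[
P_A:=P(z_1^{a_{1,1}}\cdots z_m^{a_{m,1}},\dots,z_1^{a_{1,n}}\cdots z_m^{a_{m,n}}),\qquad
\rho(A):=\min\{\|v\|_\infty : v\in\Z^n\setminus\{0\},\ Av=0\}.
\]
Then $m(P_A)\to m(P)$ as $\rho(A)\to\infty$. This is due to Lawton \cite{Lawton} for $m=1$, and to Brunault, Guilloux, Mehrabdollahei and Pengo \cite{BGMP} in general. The latter authors also bound the error \cite[Theorem~4.1]{BGMP}. If $P$ has $k\geq2$ non-zero coefficients and $\rho(A)$ is large enough, then
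\begin{equation}\label{eq:old}
|m(P_A)-m(P)|\le 8(36ek)^{n-1}(\log\rho(A))^n\Bigl(\frac{\diam(P)}{\rho(A)}\Bigr)^{\frac1{k-1}},
\end{equation}
where $\diam(P)$ is the least $D$ such that a translate of $[0,D]^n$ contains the exponents of $P$. They expect \eqref{eq:old} to be far from the truth, and raise the problem of the actual rate for a fixed polynomial \cite[\S5.3]{BGMP}. Our main result determines the best exponent in terms of $k$ (see Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}).

\begin{theorem}\label{thm:intro}
Let $P\in\C[z_1^{\pm1},\dots,z_n^{\pm1}]$ have $k\ge3$ non-zero coefficients. There is a constant $C(P)$ such that, for every $m\geq1$ and every $A\in\Z^{m\times n}$ with $\rho(A)>\diam(P)$,
\[
|m(P_A)-m(P)|\le C(P)\,\rho(A)^{-\frac{k}{k-1}}.
\]
For every $k\ge3$, this order is attained by $P=z_1-1+(1-z_2)^{k-1}$ along the matrices $A=(1,d)$.
\end{theorem}

For $k\le2$ the error is zero. Unlike the constant in \eqref{eq:old}, ours depends on the coefficients of $P$. This is unavoidable for any exponent greater than $1$ (Remark~\ref{rem:coeff}), and Theorem~\ref{thm:main} describes the dependence.

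The exponent has a geometric origin. Let $Z_P\subseteq\C^n$ be the zero set of $x\mapsto P(e^{2\pi ix_1},\dots,e^{2\pi ix_n})$, and put
\begin{equation}\label{eq:W}
W_P(\delta):=\sup_{B,H}\ \vol\{x\in B:\dist(x,Z_P)\le\delta,\ \dist(x,H)\le\delta\},
\end{equation}
where $B$ runs over the unit balls and $H$ over the affine hyperplanes of $\R^n$. Call $P$ \emph{reduced} if it has no factor $z^w-\xi$ with $w\in\Z^n\setminus\{0\}$ and $|\xi|=1$. Such factors contribute nothing to the error. Call $P(\xi_1z_1,\dots,\xi_nz_n)$, with all $|\xi_i|=1$, a \emph{rotation} of $P$. Rotations change neither $m(P)$ nor $W_P$. The next result, which combines Theorems~\ref{thm:error} and~\ref{thm:converse}, says that $W_P$ governs the rate.

\begin{theorem}\label{thm:intro2}
Let $P$ be reduced. Let $0<\alpha<1/3$, or let $n=2$ and $0<\alpha<1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $W_P(\delta)=O(\delta^{1+\alpha})$ as $\delta\to0$;
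\item[(b)] every rotation $Q$ of $P$ satisfies $m(Q_A)-m(Q)=O(\rho(A)^{-1-\alpha})$ as $\rho(A)\to\infty$.
\end{enumerate}
\end{theorem}

The proof of \eqref{eq:old} smooths $\log|P|$, and pays for the whole set where $|P|$ is small. We keep the singularity. The subtorus defined by $A$ is invariant under a lattice of mesh $h\asymp1/\rho(A)$, so $m(P_A)$ is an average of Riemann sums. On each line, the error of such a sum is essentially $h$ times an oscillating function of the nearby complex zeros. The further saving comes from cancellation between parallel lines, which can fail only where $Z_P$ is nearly real and nearly flat. Section~\ref{sec:sums} contains the exponential sum estimate which expresses this, and Section~\ref{sec:error} applies it to Mahler measures. In Section~\ref{sec:exponent} we bound $W_P$ in terms of $k$ and prove Theorem~\ref{thm:intro}. Section~\ref{sec:speed} gives the converse and some examples.

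\subsection{Historical remarks}

Rates in Lawton's theorem were obtained by Habegger \cite[Appendix]{Habegger} and by Dimitrov and Habegger \cite[Theorem~A.1]{DH}. The latter have the exponent $1/(16(k-1))$, which \eqref{eq:old} improves. Qualitative extensions to other integrands are given in \cite{AAS}. For $n=2$ and the particular matrices $A=(1,d)$, Boyd \cite{Boyd} already proved that the error is $O(d^{-1-\delta})$ for some $\delta>0$ depending on $P$ (see \cite[\S2]{Condon}). In the same setting, Condon \cite{Condon} found a full expansion under a non-degeneracy hypothesis, and observed the exponent $3/2$ numerically in a degenerate case. Theorem~\ref{thm:intro} extends Boyd's estimate to all $n$ and all matrices, with the best $\delta$ in terms of $k$.

Several of our tools come from elsewhere. The bound for an oscillatory integral by a sublevel set, in Proposition~\ref{prop:sums}(a), is the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. The competition between flat points and van der Corput's exponent is familiar from lattice point problems, where it goes back to Randol \cite{Randol}; see the survey \cite{BT}. The number $k$ enters through Nazarov's form of Tur\'an's inequality \cite{Nazarov}, which we apply along rays in the manner of Brudnyi and Ganzburg.

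\section{Notation and conventions}

\subsection{Generalities}
We assume $n\ge2$. We write $e(t):=e^{2\pi it}$, identify the unit torus $\T^n$ with $\R^n/\Z^n$, and denote the Euclidean norm by $|\cdot|$ and the standard basis by $(\mathbf e_i)$. For $\tau\in\C$ we put $\tau^*:=\Re\tau+i|\Im\tau|$. Unless stated otherwise, the constants in $\ll$ and $O(\cdot)$ depend only on $n$, on an integer $D\ge1$ bounding $\diam(P)$, and on the exponent $\alpha$ if there is one. Results of \cite{BGMP} are numbered as in the arXiv version.

\subsection{Matrices and measures}
Let $\Lambda_A:=\ker(A)\cap\Z^n$, and let $d(A)$ be its rank. Let $\mu_A$ be the image of the Haar probability measure of $\T^m$ under the monomial map to $\T^n$ defined by $A$. Its Fourier coefficients are $1$ on $\Lambda_A$ and $0$ elsewhere. So it is the Haar measure of $G_A/\Z^n$, where
\[
G_A:=\{x\in\R^n:\langle v,x\rangle\in\Z\text{ for all }v\in\Lambda_A\}.
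\]
If $d(A)=0$, then $\rho(A)=\infty$ and $m(P_A)=m(P)$. We leave this case aside. The group $G_A$ is the sum of $\ker(A)^\perp$ and of the dual lattice of $\Lambda_A$. The first minimum of a lattice, multiplied by the covering radius of its dual, is at most its rank \cite{Banaszczyk}. Hence
\begin{equation}\label{eq:dense}
\dist(x,G_A)\le n/\rho(A)\qquad(x\in\R^n).
\end{equation}

\subsection{Polynomials}
We call $P$ \emph{normalised} if its exponents lie in $[0,D]^n$ and the largest modulus of its coefficients is $1$. Normalising changes neither $Z_P$ nor $m(P_A)-m(P)$. For normalised $P$, we write
\[
f(x)=f_P(x):=P(e(x_1),\dots,e(x_n)),\qquad u:=\log|f|,\qquad c_v:=\int_{[0,1]^n}u(x)e(-\langle v,x\rangle)\,dx .
\]
The derivatives of $f$ are $O(1)$ at bounded distance from $\R^n$. In particular,
\begin{equation}\label{eq:lip}
|f(x)|\ll\dist(x,Z_P)\qquad(x\in\R^n).
\end{equation}
Suppose $\rho(A)>D$. Then no two monomials of $P$, or of a rotation of $P$, merge under the substitution. Since $\mu_A$ depends only on $\Lambda_A$, we may also assume $m\le n$. The bound of Lawton's type in \cite[Lemma~A.3]{DH} or \cite[Theorem~4.6]{BGMP}, which depends only on the numbers of terms and variables, then gives $\gamma=\gamma(n,D)\in(0,1]$ such that
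\begin{equation}\label{eq:small}
\mu_A\{x:|f(x+y)|\le\eps\}\ll\eps^{\gamma}\qquad(y\in\R^n,\ \eps>0).
\end{equation}
It follows by truncating $u$ that the function
\[
U_A(y):=\int u(x+y)\,d\mu_A(x)
\]
is continuous and $O(1)$. It is $G_A$-invariant, and $U_A(0)=m(P_A)$. Its Fourier coefficients are $c_v$ for $v\in\Lambda_A$, and $0$ otherwise.

Let $\widetilde W_P(\delta)$ be defined as in \eqref{eq:W}, without the condition involving $H$. For $0<\alpha\le1$, put
\[
K_\alpha(P):=\sup_{\delta>0}\frac{W_P(\delta)}{\delta^{1+\alpha}},\qquad
\widetilde K_\alpha(P):=\sup_{\delta>0}\frac{\widetilde W_P(\delta)}{\delta^{1+\alpha}} .
\]

\subsection{Definable families}
\emph{Definable} means definable in the o-minimal structure $\R_{\mathrm{an}}$, generated by polynomials and by restrictions of analytic functions to compact boxes. We use the following facts about definable families. The bounds depend only on the family, and not on the parameters.
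\begin{enumerate}
\item[(O1)] A subset of $\R$ is a union of $O(1)$ points and intervals. The domain of a function of one variable splits into $O(1)$ points and open intervals on which the function is $C^2$ and monotone.
\item[(O2)] A function on $\Omega\subseteq\R^d$ is $C^2$ on an open set $\Omega'\subseteq\Omega$ with $\vol(\Omega\setminus\Omega')=0$. The sets $\Omega'$ and the derivatives form definable families.
\item[(O3)] A family of surjections has a definable family of sections.
\item[(O4)] If $\Omega_{p,y}$ is a family of bounded sets, with $y\in\R$, then $y\mapsto\vol(\Omega_{p,y})$ is monotone on each of $O(1)$ intervals and points partitioning $\R$.
\end{enumerate}
For (O1)--(O3), see \cite{vdD}. Property (O4) holds because these volumes are definable in $\R_{\mathrm{an},\exp}$ \cite{CLR}, which is again o-minimal \cite{DMM}.

We shall meet definable families of holomorphic functions of one variable having $O(1)$ zeros. Listing the zeros in lexicographic order, with multiplicity, gives $O(1)$ definable partial functions of the parameters. We call them \emph{branches}.

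\section{Exponential sums in definable families}\label{sec:sums}

In this section, a set $\Omega\subseteq[-1,1]^d$ and a function $\phi\colon\Omega\to[-3,3]$ range over a definable family, and implied constants depend only on that family. We fix $0<h\le1/8$ and a \emph{grid} $\Gamma=\theta+h\Z^d$, and we put $\LL:=\log(1/h)$. The flatness of $\phi$ is measured by
\[
\Theta(\eps):=\sup_{\ell}\ \vol\{s\in\Omega:|\phi(s)-\ell(s)|\le\eps\},
\]
where $\ell$ runs over the real affine functions.

\begin{proposition}\label{prop:sums}
\textup{(a)} For every affine $\ell$ and every $\eps>0$, we have $\int_\Omega e((\phi-\ell)/\eps)\,ds\ll\Theta(\eps)$.

\textup{(b)} For every $j\ge1$, we have
\[
h^d\sum_{s\in\Omega\cap\Gamma}e(j\phi(s)/h)\ll\Theta(h/j)+(jh)^{1/2}\LL .
\]
\end{proposition}

We first record a simple case of Davenport's counting principle (compare \cite{BW}).

\begin{lemma}\label{lem:count}
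Both $h^d\,\#(\Omega\cap\Gamma)$ and $\vol(\Omega+[-h,h]^d)$ are equal to $\vol(\Omega)+O(h)$.
\end{lemma}
\begin{proof}
Replace the sum by an integral, respectively add a segment, in one coordinate at a time. By (O1), each step changes the contribution of each line by $O(h)$.
\end{proof}

We also need two estimates of van der Corput \cite[Theorem~5.9 and Lemma~4.8]{Titchmarsh}. For a real $C^2$ function $F$ on a bounded interval $I$,
\begin{align}
\sum_{l\in I\cap\Z}e(F(l))&\ll|I|\lambda^{1/2}+\lambda^{-1/2}+1&&\text{if }\lambda\le|F''|\le2\lambda,\label{eq:vdc1}\\
\sum_{l\in I\cap\Z}e(F(l))&=\int_Ie(F(t))\,dt+O(1)&&\text{if $F'$ is monotone and }|F'|\le1/2.\label{eq:vdc2}
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:sums}]
(a) We follow \cite{BGZZ}. Put $g=(\phi-\ell)/\eps$ and $N(y)=\vol\{s\in\Omega:y\le g(s)\le y+1/2\}$. By Fubini's theorem, $\int_\Omega e(g)\,ds=\pi i\int_\R N(y)e(y)\,dy$. The function $N$ has compact support, and $0\leq N\le\Theta(\eps)$. By (O4), with $\ell$ and $\eps$ among the parameters, its total variation is $O(\Theta(\eps))$. Integration by parts gives the claim.

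(b) We may assume $j\le1/h$, since the left-hand side is $O(1)$. By Lemma~\ref{lem:count}, we may replace $\Omega$ by the open set $\Omega'$ of (O2), at a cost $O(h)$. Let $\xi$ run over the vectors $\mathbf e_a$ and $\mathbf e_a+\mathbf e_b$ with $a<b$. Partition $\Omega'$ definably into sets $\Omega_\xi$, on which $|\partial_\xi^2\phi|\ge1/j$, and a set $\Omega_0$, on which $|\partial_\xi^2\phi|<1/j$ for all $\xi$.

\emph{The curved part.} The grid points of $\Omega_\xi$ lie on $O(h^{1-d})$ lines of direction $\xi$. Each line meets $\Omega_\xi$ in $O(1)$ points and intervals on which $\partial_\xi^2\phi$ is monotone and of constant sign. Since $|\phi|\le3$, a subinterval on which $|\partial_\xi^2\phi|\ge\lambda$ has length $O(\lambda^{-1/2})$. Thus only $O(1)$ grid points of the line satisfy $|\partial_\xi^2\phi|\ge h^{-2}$. The rest splits into $O(\LL)$ intervals on which $\lambda\le|\partial_\xi^2\phi|\le2\lambda$, for some $\lambda\ge1/j$. On such an interval, $F(l)=j\phi(s_0+hl\xi)/h$ satisfies $jh\lambda\le|F''|\le2jh\lambda$. By \eqref{eq:vdc1},
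\[
h\sum_l e(F(l))\ll\lambda^{-1/2}(jh\lambda)^{1/2}+h(jh\lambda)^{-1/2}+h\ll(jh)^{1/2}.
\]
So $\Omega_\xi$ contributes $O((jh)^{1/2}\LL)$.

\emph{The flat part.} On $\Omega_0$, all second derivatives of $\phi$ are $O(1/j)$. Fix a coordinate $a$, and let $Y=\partial_a\phi(\Omega_0)\subseteq\R$. By (O3) there is a definable map $\psi\colon Y\to\Omega_0$ with $\partial_a\phi(\psi(y))=y$. Differentiating, we get $1\ll|\psi'(y)|/j$ outside finitely many points. The coordinates of $\psi$ are bounded and piecewise monotone, so $\int_Y|\psi'|\ll1$. Hence $Y$ is a union of $O(1)$ points and intervals, of total length $O(1/j)$.

Consequently, only $O(1)$ of the sets
\[
\Omega^{(p)}=\{s\in\Omega_0:j\nabla\phi(s)-p\in[-1/2,1/2)^d\},\qquad p\in\Z^d,
\]
are non-empty. They belong to a definable family, with $j$ and $p$ as real parameters. Put $\eps=h/j$ and $\ell(s)=\langle p,s-\theta\rangle/j$. Then $e(j\phi/h)=e((\phi-\ell)/\eps)$ on $\Gamma$. Applying (O1) and \eqref{eq:vdc2} in one coordinate at a time, we find
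\[
h^d\sum_{s\in\Omega^{(p)}\cap\Gamma}e((\phi-\ell)/\eps)=\int_{\Omega^{(p)}}e((\phi-\ell)/\eps)\,ds+O(h).
\]
By (a), applied to $\Omega^{(p)}$, the integral is $O(\Theta(h/j))$.
\end{proof}

\section{A geometric error term in the convergence}\label{sec:error}

We now bound the error in terms of $W_P$.

\begin{theorem}\label{thm:error}
Let $P\neq0$ satisfy $\diam(P)\le D$, let $0<\alpha\le1$, and let $\rho=\rho(A)>D$. Then:
\begin{enumerate}
\item[(i)] $|m(P_A)-m(P)|\ll K_\alpha(P)\rho^{-1-\alpha}$ if $d(A)=1$;
\item[(ii)] $|m(P_A)-m(P)|\ll K_\alpha(P)\rho^{-1-\alpha}+\rho^{-4/3}(\log\rho)^2$;
\item[(iii)] $|m(P_A)-m(P)|\ll\widetilde K_\alpha(P)\rho^{-1-\alpha}+\rho^{-2}\log\rho$.
\end{enumerate}
\end{theorem}

Throughout the section, $P$ is normalised, and we write points as $(s,t)$ with $s\in\R^{n-1}$. The following lemma links $W_P$ with Section~\ref{sec:sums}.

\begin{lemma}\label{lem:link}
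Let $x\in\R^n$, let $M$ be a real matrix with $\|M\|,\|M^{-1}\|\le2$, and let $0<\eps\le1$ and $y\ge0$. Let $\tau$ be a definable function on $\Omega\subseteq[-1,1]^{n-1}$ such that
\[
f(x+M(s,\tau(s)))=0,\qquad|\Re\tau(s)|\le3,\qquad|\Im\tau(s)|\le y\eps .
\]
Then, for $\phi=\Re\tau$, we have $\eps\,\Theta(\eps)\ll W_P((4+2y)\eps)$ and $\eps\vol(\Omega)\ll\widetilde W_P((4+2y)\eps)$.
\end{lemma}
\begin{proof}
Given an affine $\ell$, consider the real points $x+M(s,t)$ with $s\in\Omega$, $|\phi(s)-\ell(s)|\le\eps$ and $|t-\ell(s)|\le\eps$. They lie within $2\eps$ of the hyperplane $x+M\{t=\ell(s)\}$ and within $(4+2y)\eps$ of $Z_P$. They are covered by $O(1)$ unit balls. Computing their volume gives the first bound. For the second, use the points with $s\in\Omega$ and $|t-\phi(s)|\le\eps$.
\end{proof}

\subsection{Kernels of rank one}

For almost every $s$, the function $f(s,t)$ is a non-zero polynomial in $e(t)$. Factoring it and expanding each logarithm, we get
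\begin{equation}\label{eq:fourier}
\int_0^1u(s,t)e(qt)\,dt=-\frac1{2q}\sum_{\substack{f(s,\tau)=0\\0\le\Re\tau<1}}e(q\tau^*)\qquad(q=1,2,\dots).
\end{equation}
Here and below, zeros are counted with multiplicity.

\begin{proposition}\label{prop:fourier}
For $v\in\Z^n\setminus\{0\}$, we have
\[
|c_v|\ll\int_0^\infty W_P\Bigl(\frac{4+2y}{\|v\|_\infty}\Bigr)e^{-2\pi y}\,dy .
\]
In particular, $|c_v|\ll K_\alpha(P)\|v\|_\infty^{-1-\alpha}$.
\end{proposition}
\begin{proof}
By symmetry, assume $v=(v',q)$ with $q=\|v\|_\infty$. By \eqref{eq:fourier}, $-2qc_{-v}$ is a sum, over $O(1)$ branches, of integrals $\int e(q\tau(s)^*+\langle v',s\rangle)\,ds$. Such an integral equals
\[
\int_0^\infty2\pi e^{-2\pi y}\int_{\Omega_y}e(q\Re\tau(s)+\langle v',s\rangle)\,ds\,dy,\qquad
\Omega_y=\{s\in[0,1]^{n-1}:|\Im\tau(s)|\le y/q\}.
\]
We take the branches for the roots $e(\tau)$. Then $\Omega_y$ has the form $\{R^{-1}\le|e(\tau)|\le R\}$, so the pairs $(\Omega_y,\Re\tau)$ belong to a definable family. With the coefficients of $P$ as parameters, this family depends only on $n$ and $D$. Now apply Proposition~\ref{prop:sums}(a) and Lemma~\ref{lem:link}, with $\eps=1/q$.
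\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}(i)]
Write $\Lambda_A=\Z w$, so that $\|w\|_\infty=\rho$. If $K_\alpha(P)<\infty$, then the Fourier series of the continuous function $U_A$ converges absolutely. Hence
\begin{equation}\label{eq:series}
m(P_A)-m(P)=\sum_{j\ne0}c_{jw}\ll K_\alpha(P)\rho^{-1-\alpha},
\end{equation}
as claimed.
\end{proof}

\subsection{Two lemmas on logarithmic singularities}

When $d(A)\ge2$, Proposition~\ref{prop:fourier} does not make the sum over $\Lambda_A$ converge, and we turn to Riemann sums. Let $1/h\ge8$ be an integer, and let $\LL=\log(1/h)$. Put $\chi(t):=\max(0,1-|t|)$, and consider the two probability measures
\[
\nu:=h\sum_{t\in h\Z}\chi(t)\delta_t,\qquad\nu_0:=\chi(t)\,dt .
\]

\begin{lemma}\label{lem:riemann}
Let $F(t)=\sum_la_le(\lambda_lt)$ have $O(1)$ terms, with real frequencies $\lambda_l=O(1)$, and no zero on $h\Z$. Then $F$ has $O(1)$ zeros in the disc $|\tau|<3$, and
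\[
\int\log|F|\,d(\nu-\nu_0)=h\sum_{F(\tau)=0,\ |\tau|<3}\chi(\Re\tau)\log|1-e(\tau^*/h)|+O(h^2\LL).
\]
\end{lemma}
\begin{proof}
Scale $F$ so that its maximum modulus on the closed unit disc is $1$. It solves a monic linear differential equation of bounded order, with bounded constant coefficients. Its initial values at $0$ are $O(1)$ by Cauchy's estimates. So $|F|\ll1$ for $|t|\le10$, and Jensen's formula bounds the number of zeros. Write $F=F_0\prod_{|\tau|<3}(t-\tau)$. Then $|F_0|\ll1$ on the circle $|t|=4$, hence inside it, and $|F_0|\gg1$ somewhere in the closed unit disc. By Harnack's inequality, the harmonic function $\log|F_0|$ is $O(1)$ for $|t|\le2$. Its first two derivatives are therefore $O(1)$ on $[-1,1]$.

Put $R(g):=h\sum_{t\in h\Z}g(t)-\int_\R g$. This is the sum of the errors of the trapezoidal rule on the cells $[hl,h(l+1)]$. On a cell where $g$ is Lipschitz, that error is at most $h^2$ times the variation of $g'$. Thus $R(\chi\log|F_0|)\ll h^2$.

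It remains to treat one zero $\tau$. Put $a=\Re\tau$ and $L(t)=\log|t-\tau^*|-\log|t-\tau^*-i|$. For real $t$,
\[
\chi(t)\log|t-\tau|=\chi(t)\log|t-\tau^*-i|+(\chi(t)-\chi(a))L(t)+\chi(a)L(t).
\]
The first term contributes $O(h^2)$ to $R$. For the second, set $y=|t-a|$, and note that
\[
|\chi(t)-\chi(a)|\le\min(y,1),\qquad|L|\le\log(1+16y^{-2}),\qquad|L'|\ll\min(y^{-1},y^{-3}),\qquad|L''|\ll y^{-2}.
\]
So the second term is $O(h\LL)$ for $y\le2h$, and its derivative has variation $O(\LL)$ on $y\ge h$. It contributes $O(h^2\LL)$. Finally, $\int_\R L=-\pi$, and the product formula for the sine gives
\[
\sum_{t\in h\Z}L(t)=\log\Bigl|\frac{\sin(\pi\tau^*/h)}{\sin(\pi(\tau^*+i)/h)}\Bigr|
=-\frac\pi h+\log|1-e(\tau^*/h)|+O(e^{-1/h}).
\]
Hence $R(L)=h\log|1-e(\tau^*/h)|+O(h^2)$.
\end{proof}

The next lemma controls averages of $\log|1-w|$ by moments. The logarithm appears only with the small factor $1/J$, and this is why no logarithm survives in Theorem~\ref{thm:intro}.

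\begin{lemma}\label{lem:moments}
Let $\omega$ be a positive measure of mass $O(1)$ on the closed unit disc, such that $\omega\{|1-w|\le\eps\}\ll\eps^\gamma/h$ for $0<\eps\le1/2$. Put $S_j=\int w^j\,d\omega$. For $2\le J\le1/h$ and $r=1-1/J$, we have
\[
\int\log|1-w|\,d\omega\ll\frac{\LL}J+\sum_{j\ge1}r^j\Bigl(\frac1j+\frac{\LL}J\Bigr)|S_j| .
\]
\end{lemma}
\begin{proof}
Put $q(w)=(1-r)(1-r|w|^2)/|1-rw|^2$. A direct computation gives
\[
1-q(w)=\frac{r|1-w|^2}{|1-rw|^2}\ge\frac{|1-w|^2}8,\qquad
0\le q(w)\le\frac1J\Re\frac{1+rw}{1-rw}.
\]
In particular,
\[
2\log|1-w|=2\log|1-rw|-\log r+\log(1-q(w)).
\]
The integral of the first term is $O(\sum_j r^j|S_j|/j)$, and that of the second is $O(1/J)$. By hypothesis, the integral of the third term over $|1-w|\le h^{3/\gamma}$ is $O(h^2\LL)$. Outside this set, $|\log(1-q)|\ll\LL q$, as one sees by treating $q\le1/2$ and $q>1/2$ separately. We conclude with the bound $\int q\,d\omega\ll J^{-1}(1+\sum_jr^j|S_j|)$.
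\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:error}(ii) and (iii)]
Since $U_A=O(1)$, we may assume $\rho\ge16n^2$. Define $h$ by $1/h=\lfloor\rho/(2n^2)\rfloor$. By \eqref{eq:dense}, there are $g_1,\dots,g_n\in G_A$ with $|g_i-h\mathbf e_i|\le h/(2n)$. The matrix $M$ with columns $g_i/h$ satisfies $\|M\|,\|M^{-1}\|\le2$. We claim that
\[
m(P_A)=\iint u(x+My)\,d\nu^{\otimes n}(y)\,d\mu_A(x),\qquad
m(P)=\iint u(x+My)\,d\nu_0^{\otimes n}(y)\,d\mu_A(x).
\]
The first identity holds because $M(h\Z^n)\subseteq G_A$. In the second, the distribution of $x+My$ has Fourier coefficient $\prod_i\widehat\chi(\langle v,g_i\rangle/h)$ at $v\in\Lambda_A$, and $0$ at other $v$. For $v\in\Lambda_A\setminus\{0\}$, some $\langle v,g_i\rangle/h$ is a non-zero integer, where $\widehat\chi$ vanishes. So this distribution is the Haar measure of $\T^n$, and the claim follows.

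Replace $\nu$ by $\nu_0$ in one coordinate at a time. This writes $m(P_A)-m(P)$ as a sum of $n$ terms. After permuting the columns of $M$, each has the form
\[
E=\iiint\log|F_{x,s}(t)|\,d(\nu-\nu_0)(t)\,d\varpi(s)\,d\mu_A(x),\qquad F_{x,s}(t):=f(x+M(s,t)),
\]
where $\varpi$ is a product of $n-1$ measures, each equal to $\nu$ or $\nu_0$. By \eqref{eq:small}, these integrals converge absolutely, and $F_{x,s}$ has no zero on $h\Z$ for almost every $(x,s)$. Define a measure $\omega$ on the closed unit disc by
\[
\omega:=\iint\sum_{F_{x,s}(\tau)=0,\ |\tau|<3}\chi(\Re\tau)\,\delta_{e(\tau^*/h)}\,d\varpi(s)\,d\mu_A(x).
\]
By Lemma~\ref{lem:riemann}, it has mass $O(1)$, and
\begin{equation}\label{eq:E}
E=h\int\log|1-w|\,d\omega+O(h^2\LL).
\end{equation}

We check the hypothesis of Lemma~\ref{lem:moments}. Suppose that $\chi(\Re\tau)\neq0$ and $|1-e(\tau^*/h)|\le\eps\le1/2$. Then $\tau$ lies within $h\eps$ of a point $t\in h\Z\cap[-2,2]$, so $|F_{x,s}(t)|\ll\eps$. There are $O(1/h)$ such points $t$. For fixed $(s,t)$, the corresponding set of $x$ has measure $O(\eps^\gamma)$ by \eqref{eq:small}. This gives the required bound.

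Next we bound the moments $S_j$. The measure $\nu_0$ is the average of the measures $h\sum_{t\in\theta+h\Z}\chi(t)\delta_t$ over $\theta\in[0,h]$. Hence $S_j$ is an average, over $x\in[0,1]^n$ and over grids $\Gamma\subseteq\R^{n-1}$, of a sum of $O(1)$ expressions
\[
h^{n-1}\sum_{s\in\Gamma}a(s)\,e(j\tau(s)^*/h),\qquad a(s)=\chi(s_1)\cdots\chi(s_{n-1})\chi(\Re\tau(s)).
\]
Here $\tau$ is a branch of zeros of $F_{x,s}$ in $|\tau|<3$, and $s$ is restricted to its domain. With $\eps=h/j$, this expression equals
\[
\int_0^1\!\!\int_0^\infty2\pi e^{-2\pi y}\,h^{n-1}\!\!\sum_{s\in\Omega_{p,y}\cap\Gamma}\!\!e(j\Re\tau(s)/h)\,dy\,dp,\qquad
\Omega_{p,y}=\{s:a(s)>p,\ |\Im\tau(s)|\le y\eps\}.
\]
The pairs $(\Omega_{p,y},\Re\tau)$ belong to a definable family depending only on $n$ and $D$. Its parameters are $x$, $M$, $p$, $y\eps$ and the coefficients of $P$. We estimate the inner sum either by Proposition~\ref{prop:sums}(b), or trivially by Lemma~\ref{lem:count}. Using Lemma~\ref{lem:link} in both cases, we obtain
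\[
|S_j|\ll K_\alpha(P)(h/j)^\alpha+(jh)^{1/2}\LL,\qquad|S_j|\ll\widetilde K_\alpha(P)(h/j)^\alpha+h .
\]
For $h^{-1/3}\le J\le h^{-1}$, the weights $b_j=r^j(1/j+\LL/J)$ of Lemma~\ref{lem:moments} satisfy
\[
\sum_jb_jj^{-\alpha}\ll1+\LL J^{-\alpha/2}\ll1,\qquad\sum_jb_jj^{1/2}\ll J^{1/2}\LL,\qquad\sum_jb_j\ll\LL .
\]
Take $J=h^{-1/3}$ with the first bound for $S_j$, and $J=h^{-1}$ with the second. Then \eqref{eq:E} gives
\[
E\ll K_\alpha(P)h^{1+\alpha}+h^{4/3}\LL^2,\qquad E\ll\widetilde K_\alpha(P)h^{1+\alpha}+h^2\LL .
\]
Since $h\asymp1/\rho$, the theorem follows.
\end{proof}

\section{The optimal exponent}\label{sec:exponent}

Let $P$ have $k\ge3$ non-zero coefficients and $\diam(P)\le D$. Write $P=RQ$, where $Q$ is reduced and normalised, and $R$ is a monomial times a product of binomials $z^w-\xi$ with $|\xi|=1$. Each such $w$ has $\|w\|_\infty\le D$, so $Aw\ne0$ when $\rho(A)>D$. In that case
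\[
m(P_A)-m(P)=m(Q_A)-m(Q).
\]
Define
\[
\eta(P):=\min_B\ \max_{x\in B}|f_Q(x)|,
\]
where $B$ runs over the closed $(n-1)$-dimensional discs of radius $1$ in $\R^n$. The minimum exists by periodicity and compactness, and $\eta(P)\ll1$.

We have $\eta(P)>0$. Otherwise $f_Q$ vanishes on a hyperplane $H$. By the linear independence of characters, two exponents of $Q$ then differ by a vector normal to $H$. So $H=\{\langle w,x\rangle=b\}$ with $w\in\Z^n$ primitive. The image of $H$ in $\T^n$ is Zariski dense in the irreducible hypersurface $z^w=e(b)$. Thus $z^w-e(b)$ divides $Q$, a contradiction.

\begin{theorem}\label{thm:main}
For every $A\in\Z^{m\times n}$ with $\rho(A)>D$, we have
\[
|m(P_A)-m(P)|\le C(n,D)\,\eta(P)^{-\frac1{k-1}}\rho(A)^{-\frac k{k-1}} .
\]
\end{theorem}

\subsection{Small values along hyperplanes}

The Tur\'an--Nazarov inequality \cite{Nazarov} states the following. Let $F$ be a sum of at most $k$ terms $a_le(\lambda_lt)$ with $\lambda_l\in\R$, and let $E$ be a subset of positive measure of an interval $I$. Then, with an absolute constant $C$,
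\begin{equation}\label{eq:nazarov}
\sup_I|F|\le(C|I|/|E|)^{k-1}\sup_E|F| .
\end{equation}
The factor $Q$ may have more terms than $P$, but it inherits the exponent $k-1$.

\begin{proposition}\label{prop:flat}
For every disc $B$ as above and every $\delta>0$,
\[
\vol_{n-1}\{x\in B:|f_Q(x)|\le\delta\}\ll(\delta/\eta(P))^{1/(k-1)} .
\]
Consequently, $K_{1/(k-1)}(Q)\ll\eta(P)^{-1/(k-1)}$.
\end{proposition}
\begin{proof}
Let $I\subseteq\R^n$ be a closed segment of length $4$, and let $E\subseteq I$ be compact of positive length. Both $R$ and $Q$ have at most $(D+1)^n$ terms. By \eqref{eq:nazarov}, each of $|f_R|$ and $|f_Q|$ is at least a constant times its supremum on two thirds of $I$. Applying \eqref{eq:nazarov} to $f_P=f_Rf_Q$, we get
\[
\sup_I|f_R|\cdot\sup_I|f_Q|\ll\sup_I|f_P|\ll|E|^{1-k}\sup_I|f_R|\cdot\sup_E|f_Q| .
\]
Hence $\sup_I|f_Q|\ll|E|^{1-k}\sup_E|f_Q|$, unless $f_R$ vanishes on $I$. In that case the same bound follows by translating $I$ and $E$ slightly and passing to the limit.

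Choose $x_0\in B$ with $|f_Q(x_0)|\ge\eta(P)$. By the above, every line through $x_0$ meets the set in the statement in length $O((\delta/\eta(P))^{1/(k-1)})$. Integration in polar coordinates gives the first claim. If $x$ lies within $\delta$ of both $Z_Q$ and a hyperplane $H$, then $|f_Q|\ll\delta$ at the projection of $x$ to $H$, by \eqref{eq:lip}. So $W_Q(\delta)\ll\delta\,(\delta/\eta(P))^{1/(k-1)}$.
\end{proof}

When $k=4$, the second term of Theorem~\ref{thm:error}(ii) is slightly too large. The next lemma allows us to use (iii) instead.

\begin{lemma}\label{lem:four}
If $k=4$ and the exponents of $P$ are affinely independent, then $\widetilde K_{1/3}(P)\ll\eta(P)^{-1/3}$.
\end{lemma}
\begin{proof}
If $z^w-\xi$ divided $P$, then each line of direction $w$ containing an exponent of $P$ would contain two. This contradicts affine independence. So $P$ is reduced, and we may assume $P=Q$. Let $1\ge a\ge b\ge c>0$ be the moduli of its coefficients. On a hyperplane where the two largest terms have opposite arguments, we see that $\eta:=\eta(P)\le1-a+2b$.

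On $\T^n$, the function $|P|$ has the distribution of $|\xi_0+X|$, where $X=a\xi_1+b\xi_2+c\xi_3$ and the $\xi_i$ are independent and uniform on the unit circle. Let $\delta\le1$. Integrating over $\xi_0$ first, we get
\[
\Pr(|P|\le\delta)\ll\delta\,p(\delta),\qquad p(\delta):=\Pr\bigl(\bigl||X|-1\bigr|\le\delta\bigr).
\]
By \eqref{eq:lip}, and since $p\le1$, it suffices to show that $p(\delta)\ll(\delta/\eta)^{1/2}$.

If $1-a\ge4b$, then $1-|X|\ge1-a-2b\ge\eta/3$, so $p(\delta)=0$ for $\delta<\eta/3$. Otherwise $a>1/5$ and $\eta<6b$. Given $Y=a\xi_1+c\xi_3$, we have $|X|^2=|Y|^2+b^2+2b|Y|\cos\theta$ with $\theta$ uniform. Hence $p(\delta)\ll(\delta/b)^{1/2}\,\mathbf E|Y|^{-1/2}$. This expectation is $O(1)$, because $|Y|\ge a|\Im(\xi_1/\xi_3)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\ge5$, apply Theorem~\ref{thm:error}(ii) to $Q$ with $\alpha=1/(k-1)$, and use Proposition~\ref{prop:flat}. The second term is absorbed, since $k/(k-1)<4/3$ and $\eta(P)\ll1$.

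Let $k\le4$, and let $V\subseteq\R^n$ be spanned by the differences of the exponents of $P$. If $\dim V=3$, use Theorem~\ref{thm:error}(iii) and Lemma~\ref{lem:four}. If $\dim V\le2$, form $A'$ by adding to $A$ integer rows which span $V^\perp$. Then $P_{A'}$ is $P_A$ times a monomial, and $\rho(A')\ge\rho(A)$. Moreover, $\ker(A')=\ker(A)\cap V$ is a proper subspace of $V$, because $\rho(A)>D$. So $d(A')\le1$, and we conclude by Theorem~\ref{thm:error}(i) and Proposition~\ref{prop:flat}.
\end{proof}

\subsection{Polynomials attaining the bound}

The following proposition completes the proof of Theorem~\ref{thm:intro}.

\begin{proposition}\label{prop:sharp}
Let $k\ge3$ and $N=k-1$. The polynomial $P=z_1-1+(1-z_2)^N$ has $k$ non-zero coefficients, and as $d\to\infty$,
\[
m(P(z,z^d))-m(P)\sim-\frac{\kappa_N}\pi\,\Gamma\Bigl(\frac k{k-1}\Bigr)\zeta\Bigl(\frac k{k-1}\Bigr)d^{-\frac k{k-1}},
\]
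where $\kappa_N=1$ if $N$ is even, and $\kappa_N=\cos(\pi/(2N))$ if $N$ is odd.
\end{proposition}
\begin{proof}
For $A=(1,d)$ we have $\Lambda_A=\Z(d,-1)$ and $\rho(A)=d$. Put $\varphi(\theta)=1-(1-e^{i\theta})^N$. Let $\psi=\varphi$ where $|\varphi|\le1$, and $\psi=1/\overline\varphi$ elsewhere. By \eqref{eq:series}, and by \eqref{eq:fourier} in the variable $z_1$,
\[
m(P_A)-m(P)=-\frac1d\sum_{j\ge1}\frac{\Re I_j}j,\qquad I_j=\frac1{2\pi}\int_{-\pi}^\pi\psi(\theta)^{jd}e^{-ij\theta}\,d\theta .
\]
The polynomial $P$ is irreducible and is not a binomial, so it is reduced. Propositions~\ref{prop:fourier} and~\ref{prop:flat} therefore give $I_j\ll(jd)^{-1/N}$, uniformly in $j$ and $d$. By dominated convergence, it suffices to show that, for fixed $j$ and $q=jd\to\infty$,
\begin{equation}\label{eq:Ij}
q^{1/N}I_j\to\kappa_N\Gamma(1+1/N)/\pi .
\end{equation}
The interval $[-\pi,\pi]$ splits into finitely many intervals on which $\psi$ is given by a single formula. On each of them, $|\psi|\le1$, $|\psi'|\asymp|\theta|^{N-1}$ and $|\psi''|\ll|\theta|^{N-2}$. Write $\psi^q=(\psi^{q+1})'/((q+1)\psi')$ and integrate by parts. This shows that the range $|\theta|\ge Tq^{-1/N}$ contributes $O_j(T^{1-N}q^{-1/N})$ to $I_j$.

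For $\theta=tq^{-1/N}$ with $|t|\le T$, we have $\varphi(\theta)^q\to\exp(-(-it)^N)$. So $\psi(\theta)^q$ tends to $e^{-t^N}$ if $N$ is even, and to $e^{\pm it^N}$, with a sign depending on $N$, if $N$ is odd. In both cases the integral of the limit over $[-T,T]$ tends to $2\kappa_N\Gamma(1+1/N)$ as $T\to\infty$. This proves \eqref{eq:Ij}.
\end{proof}

\begin{remark}\label{rem:coeff}
No bound $o(1/\rho(A))$ can be uniform in the coefficients. Take $P=d(1-z_1)-(1-z_2)$ and $A=(1,d)$, with $d\ge2$. Jensen's formula in $z_1$ gives $m(P)\ge\log d$. On the other hand, $P_A=(1-z)(d-1-z-\dots-z^{d-1})$ has no zero in the open unit disc, so $m(P_A)=\log(d-1)$. The error exceeds $1/d$.
\end{remark}

\section{The speed of convergence for a given polynomial}\label{sec:speed}

\subsection{A converse to the geometric bound}

We now show that a flat piece of $Z_P$ does slow down the convergence. If $n=2$ and $D<\rho(A)<\infty$, then $d(A)=1$. So the next result and Theorem~\ref{thm:error}(i)--(ii) prove Theorem~\ref{thm:intro2}.

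\begin{theorem}\label{thm:converse}
Let $P$ be reduced and normalised, and let $0<\alpha<1$. If $K_\alpha(P)=\infty$, then for all $y\in\R^n/\Z^n$ outside a meagre set, the rotation $Q=P(e(y_1)z_1,\dots,e(y_n)z_n)$ satisfies
\[
\limsup_{\rho(A)\to\infty,\ d(A)=1}\rho(A)^{1+\alpha}|m(Q_A)-m(Q)|=\infty .
\]
\end{theorem}

In this subsection, implied constants may depend on $P$. The proof rests on a positive measure whose Fourier coefficients are multiples of the $c_v$. For $\tau\in\C$, let $\pi_\tau$ be the Cauchy distribution on $\R$ with centre $\Re\tau$ and width $|\Im\tau|$, which is a point mass if $\tau$ is real. Then $\int e(qt)\,d\pi_\tau(t)=e(q\tau^*)$ for $q\ge0$. Define a $\Z^n$-periodic measure on $\R^n$ by
\[
d\sigma_n(s,t):=\sum_{f(s,\tau)=0}d\pi_\tau(t)\,ds .
\]
By \eqref{eq:fourier}, its Fourier coefficient at $v\ne0$ is $-2|v_n|c_v$. This includes the case $v_n=0$, because the number of zeros modulo $1$ is the same for almost all $s$. Define $\sigma_i$ likewise for the other coordinates, and put $\sigma=\sum_i\sigma_i$. Then
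\begin{equation}\label{eq:sigma}
\widehat\sigma(v)=-2\|v\|_1c_v\qquad(v\ne0).
\end{equation}

\begin{lemma}\label{lem:mass}
There is $C_1=C_1(P)$ such that $\sigma(B(x,C_1\delta))\ge\delta^{n-1}/C_1$ whenever $x\in\R^n$, $0<\delta\le1/C_1$ and $\dist(x,Z_P)\le\delta$.
\end{lemma}
\begin{proof}
Suppose that $(x_l,\delta_l)$ is a counterexample for $C_1=l$, for every $l\ge1$. By periodicity and compactness, there is $N$ such that, at each real point, some derivative of $f$ of order at most $N$ has modulus $\gg1$. Divide the function $w\mapsto f(x_l+\delta_lw)$ by its largest Taylor coefficient of order at most $N$, and call the result $p_l$. That coefficient has modulus $\gg\delta_l^N$, while the Taylor remainder is $O(\delta_l^{N+1})$ on each compact set. So, along a subsequence, $p_l$ converges locally uniformly on $\C^n$ to a polynomial $p\ne0$. This polynomial has a zero in the closed unit ball. Hence it depends on some variable, say $w_n$.

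Choose a ball $E\subseteq\R^{n-1}$ and $C>0$ such that, for $w'\in E$, the polynomial $p(w',\cdot)$ is non-zero and has a zero of modulus less than $C$. By Hurwitz's theorem, for each $w'\in E$ the same holds for $p_l(w',\cdot)$ when $l$ is large. If $|\tau|<C$, then $\pi_\tau([-2C,2C])\ge1/2$. After rescaling, Fatou's lemma gives $\liminf\delta_l^{1-n}\sigma_n(B(x_l,l\delta_l))\ge\vol(E)/2$, a contradiction.
\end{proof}

The lattices $\Lambda_A$ are primitive, so Mahler measures say little about $c_v$ when $\gcd(v)$ is large. The next lemma shows that such vectors are rare in a tube.

\begin{lemma}\label{lem:gcd}
Let $v\mapsto v'$ be the orthogonal projection onto a linear hyperplane, and let $X,T\ge1$. The number of $v\in\Z^n\setminus\{0\}$ with $|v|\le X$, $|v'|\le T$ and $\gcd(v)>T$ is $O_n(X)$.
\end{lemma}
\begin{proof}
If $\gcd(v)=g>T$, then $v/g$ is an integer point of the convex body $\mathcal K_g=\{|w|\le X/g,\ |w'|\le T/g\}$. Let $V_g$ be the span of the integer points of $\mathcal K_g$, and let $j=\dim V_g$. The bodies are nested, so all the $V_g$ of dimension $1$ coincide. They account for at most $2X$ vectors $v$.

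Suppose $j\ge2$. By Blichfeldt's classical inequality, the convex hull of $N$ integer points which affinely span $j$ dimensions has $j$-volume at least $(N-j)/j!$. The space $V_g$ has an orthonormal basis with $j-1$ vectors in the hyperplane. Hence
\[
\#(\mathcal K_g\cap\Z^n)\ll\vol_j(\mathcal K_g\cap V_g)\ll(X/g)(T/g)^{j-1}\le XT/g^2 .
\]
The sum over $g>T$ is $O(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that the limit superior is finite on a non-meagre set. We show that $K_\alpha(P)<\infty$. We may assume that $P$ has $k\ge3$ terms, since otherwise $Z_P$ stays away from $\R^n$.

Let $A$ range over the matrices with $d(A)=1$ and $\rho(A)>D$. We have $m(Q_A)=U_A(y)$, and these functions are continuous. By Baire's argument, the functions $\rho(A)^{1+\alpha}|U_A-m(P)|$ are uniformly bounded on some ball. They are $G_A$-invariant, so \eqref{eq:dense} shows that they are uniformly bounded everywhere. Every primitive vector generates some $\Lambda_A$. Taking Fourier coefficients, and using $c_v=O(1)$ when $v/\gcd(v)$ is bounded, we get
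\begin{equation}\label{eq:prim}
|c_v|\ll(|v|/\gcd(v))^{-1-\alpha}\qquad(v\ne0).
\end{equation}

Put $\mathcal M(X)=\max_{0<|v|\le X}|v|^{1+\alpha}|c_v|$. Let $T\ge1$ be a parameter, and let $\delta\le1/T$ be small enough in terms of $T$. Dependence of constants on $T$ is indicated by a subscript. Let $\Sigma$ be the set in \eqref{eq:W}, for some $B$ and $H$, and let $\Sigma^+$ be its $C_1\delta$-neighbourhood. Integrating the bound of Lemma~\ref{lem:mass} over $x\in\Sigma$, we get $\vol(\Sigma)\ll\delta\,\sigma(\Sigma^+)$.

By \eqref{eq:lip}, the projection of $\Sigma^+$ to $H$ lies in the set where $|f|\le C\delta$ inside a disc of bounded radius. These sets form a definable family. By Proposition~\ref{prop:flat}, their volume is at most $1/T$ for small $\delta$. By Lemma~\ref{lem:count}, such a set meets only $O(T^{n-2})$ cubes of a tiling of $H$ by cubes of side $1/T$. So $\Sigma^+$ is covered by $O(T^{n-2})$ boxes $\mathcal R$, with sides $1/T$ along $H$ and $\delta$ across $H$.

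Fix a non-negative Schwartz function which is at least $1$ on the unit cube, and whose Fourier transform is supported in the unit ball. Rescaling it to majorise the indicator function of $\mathcal R$, we get
\[
\sigma(\mathcal R)\ll\delta T^{1-n}\sum_{|v|\le1/\delta,\ |v'|\le T}|\widehat\sigma(v)|,
\]
where $v'$ is the component of $v$ parallel to $H$. By \eqref{eq:sigma} and \eqref{eq:prim}, the vector $0$ and the vectors with $\gcd(v)\le T$ contribute $O_T(\delta^{\alpha-1})$ to the sum. By Lemma~\ref{lem:gcd} and partial summation, the others contribute $O(\mathcal M(1/\delta)\delta^{\alpha-1})$. Therefore, for $X\ge1$ and $\delta\ge1/X$,
\begin{equation}\label{eq:boot}
W_P(\delta)\le\bigl(C_T+C\,\mathcal M(X)/T\bigr)\delta^{1+\alpha}.
\end{equation}
We proved this for $\delta$ small in terms of $T$, and it holds for the remaining $\delta$ after enlarging $C_T$.

For $|v|\le X$, Proposition~\ref{prop:fourier} only involves values $W_P(\delta)$ with $\delta\ge1/X$. Inserting \eqref{eq:boot}, we obtain $\mathcal M(X)\le C'_T+C'\mathcal M(X)/T$, with $C'\geq1$ independent of $T$ and $X$. The choice $T=2C'$ shows that $\mathcal M$ is bounded. Then \eqref{eq:boot} gives $K_\alpha(P)<\infty$.
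\end{proof}

\subsection{Two examples}

The exponent $3/2$ was observed numerically in \cite[\S8.3]{Condon} and \cite[\S5.1]{BGMP} for $P=1+z_1+z_1^{-1}+z_2+z_2^{-1}$. With $a_i=\cos2\pi x_i$, the real zero set is the smooth curve $a_1+a_2=-1/2$. Its curvature is a non-zero multiple of $(a_1+a_2)(1-a_1a_2)$, which does not vanish on the curve. So the restriction of $f$ to any line vanishes to order at most $2$, and compactness gives $W_P(\delta)\ll\delta^{3/2}$. A tangent line gives the reverse inequality. By Theorem~\ref{thm:intro2}, the error is $O(\rho(A)^{-3/2})$ for all matrices $A$, and no larger exponent is valid for all rotations of $P$.

Next, suppose that $0$ is a regular value of $f\colon\R^n\to\C$. By Sard's theorem, this holds for almost all polynomials with a given set of exponents. Then $\vol\{x\in[0,1]^n:|f(x)|\le\delta\}\ll_P\delta^2$, so $\widetilde K_1(P)<\infty$. Theorem~\ref{thm:error}(iii) gives $m(P_A)-m(P)\ll_P\rho(A)^{-2}\log\rho(A)$.

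\subsection{Perspectives}

Theorem~\ref{thm:intro} settles the exponent as a function of $k$, but the description of the rate for each polynomial is incomplete in two ways. First, for $n\ge3$ we have not proved that (a) implies (b) in Theorem~\ref{thm:intro2} when $\alpha\ge1/3$. The threshold comes from the second derivative test \eqref{eq:vdc1}, as in the classical bound for the circle problem. Second, we do not know whether the meagre exceptional set in Theorem~\ref{thm:converse} is empty. It would also be useful to have an explicit value of $C(n,D)$ in Theorem~\ref{thm:main}, which our use of o-minimality does not provide.

\end{document}
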